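\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\gap}{\widetilde e^{\perp}}

\begin{document}

\title{\bf A Short Proof of the One-Dimensional Limit for Dilute, Trapped Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb, Seiringer and Yngvason showed that the ground state energy of a
dilute Bose gas in a very elongated trap is given, to leading order, by a
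one-dimensional density functional built from the Lieb-Liniger energy.
Their proof distinguishes five parameter regions and needs separate
many-body estimates at high and at low density. We give a short proof of
the whole theorem, hard cores included. It rests on one comparison
between the three-dimensional and the one-dimensional $n$-particle
energies, valid whenever $na/r$ is small. Here $a$ is the scattering
length and $r$ is the width of the trap. In every region of the theorem
the particles within one healing length satisfy this condition, so a
single partition of the axis completes the argument.
\end{abstract}

\section{Introduction}

Bosons in a sufficiently narrow trap move only along its axis. They are
then expected to behave like the one-dimensional gas with delta
interaction solved by Lieb and Liniger \cite{LL}, whose impenetrable limit
is due to Girardeau \cite{gira}. The effective coupling constant was
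computed by Olshanii \cite{olshanii}, and the strongly coupled gas has
been produced in the laboratory \cite{kinoshita,paredes}. For the ground
state energy this picture was made rigorous by Lieb, Seiringer and
Yngvason \cite{LSY}; see also \cite[Ch.~8]{LSSY}. Their theorem allows any
repulsive potential of finite range, and it covers all couplings from the
ideal gas to the impenetrable one. The purpose of this paper is to prove
it in a simpler way.

The closest later work is that of Seiringer and Yin \cite{SY}. They
improved the bounds of \cite{LSY} for a fixed number of particles and
extended them to excited states. As we explain below, their lower bound
does not reach the particle numbers that occur at high density, where
\cite{LSY} needs a second, three-dimensional argument.

We use the notation of \cite{LSY}. With $\hbar=2m=1$ and
$\x=(\x^\perp,z)\in\R^2\times\R$, the Hamiltonian for $N$ bosons is
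\beq\label{ham}
H_{N,L,r,a}=\sum_{j=1}^N\left(-\Delta_j+V^\perp_r(\x_j^\perp)+V_L(z_j)\right)
+\sum_{i<j}v_a(|\x_i-\x_j|)\ ,
\eeq
where $V_r^\perp=r^{-2}V^\perp(\cdot/r)$, $V_L=L^{-2}V(\cdot/L)$ and
$v_a=a^{-2}v(\cdot/a)$. The function $v$ takes values in $[0,\infty]$,
vanishes beyond some $R_0$ and has scattering length $1$. The potential
$V^\perp$ is locally bounded and tends to $\infty$ at infinity. (The
polynomial bound on $V^\perp$ assumed in \cite{LSY} will not be needed.)
Finally $V(z)=|z|^s$ with $0<s\le\infty$, where $s=\infty$ means that
$V=0$ on $[-1,1]$ and $V=\infty$ elsewhere. The ground state energy of
(\ref{ham}) is called $E^{\rm QM}(N,L,r,a)$.

The operator $-\Delta^\perp+V^\perp$ has a simple lowest eigenvalue
$e^\perp$, followed by a gap $\gap>0$. Its normalized ground state $b$ is
strictly positive, bounded and continuous. We put
\beq\label{defg}
g=\frac{8\pi a}{r^2}\int_{\R^2}b^4
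\eeq
and consider the one-dimensional Hamiltonian
\beq\label{ham1}
H^{\rm 1D}_{n,g}=-\sum_{j=1}^n\partial_j^2+g\sum_{i<j}\delta(z_i-z_j)\ .
\eeq
By \cite{LL}, its ground state energy per unit length on a circle
converges, in the thermodynamic limit at density $\rho$, to
\beq\label{defh}
h(\rho)=\rho^3e(g/\rho)\ ,\qquad\text{where}\quad
\lim_{t\to0}\frac{e(t)}t=\frac12\ ,\quad
\lim_{t\to\infty}e(t)=\frac{\pi^2}3\ .
\eeq
Nothing else from the exact solution will be used. The density functional
and its ground state energy are
\beq\label{func}
\E[\rho]=\int_\R\left(|\partial\sqrt\rho|^2+V_L\rho+h(\rho)\right)dz\ ,\qquad
E(N,L,g)=\inf\Big\{\E[\rho]:\rho\ge0,\ \int\rho=N\Big\}\ .
\eeq
Let $\rho_0$ be the minimizer, and let $\bar\rho=N^{-1}\int\rho_0^2$ be its
mean density.

\begin{thm}[From 3D to 1D \cite{LSY}]\label{T1}
Along any sequence of parameters with $N\to\infty$, $r/L\to0$, $a/r\to0$
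and $r^2\bar\rho\min\{\bar\rho,g\}\to0$,
\beq
\frac{E^{\rm QM}(N,L,r,a)-Ne^\perp/r^2}{E(N,L,g)}\longrightarrow1\ .
\eeq
\end{thm}

The idea of our proof is as follows. Let $\xi=(E(N,L,g)/N)^{-1/2}$ be the
healing length. Cutting the axis smoothly into cells whose length is a
large multiple of $\xi$ costs little energy. The number of particles per
healing length is $n\sim\bar\rho\,\xi$. In the strongly coupled gas
$n\sim1$, so $na/r\sim a/r$. In the weakly coupled gas
$g\bar\rho\lesssim\xi^{-2}$, so $na/r\sim ngr\lesssim r/\xi$. In both
cases the hypotheses give $na/r\to0$. It is therefore enough to compare
the 3D and 1D problems under this one condition.

An upper bound with relative error $(na/r)^{2/3}$ is contained in
\cite[Thm.~1]{SY}. The known lower bounds in terms of (\ref{ham1}) require
much more. The error in \cite[Thm.~3.1]{LSY} contains $n(a/r)^{1/8}$. The
error in \cite{SY} contains $n^2(na/r)^{3/8}$, as well as the ratio of the
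{\it total} 1D energy to the transverse gap. Theorem~\ref{T3} below has
neither restriction, and two things make this possible.
\begin{itemize}
\item A particle is allowed to scatter only off particles that are
isolated {\it in the transverse plane}. These lie in disjoint cylinders,
so the errors they cause can be summed without a further factor of $n$.
\item The transverse ground state is projected out {\it one particle at a
time}. The gap is then compared with the energy per particle.
\end{itemize}
As a result we need no Temple inequality, no Neumann boxes, no transverse
boxes and no auxiliary Gross-Pitaevskii problem. The five limiting
functionals of \cite{LSY} do not appear either, since all energies are
compared directly with (\ref{func}). The only distinction left is whether
the cloud contains a bounded or an unbounded number of healing lengths.

Several ingredients are borrowed. Lemma~\ref{Lball} is a variant of
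Dyson's lemma \cite{dyson,LY}. Our trial function is Dyson's \cite{dyson},
with each factor normalized separately. Separating the transverse average
from the remainder, and noting that small balls carry little of the
kinetic energy of the average, are ideas of \cite{SY}. The use of
superadditivity for crowded cells comes from \cite{LY}.
Subsection~\ref{lowshort} follows the well-known mean-field argument based
on \cite{onsager,HO}, as presented in \cite{lewin}. The results of
\cite{LSY} on the particle density and on condensation are not discussed
here.

In Section~\ref{sec2} we collect some one-dimensional facts and fix the
scales. Section~\ref{sec3} contains the comparison for $n$ particles, and
Theorem~\ref{T1} is deduced from it in Section~\ref{sec4}. Two lemmas on
the Lieb-Liniger model are proved in the Appendix.

\section{The two parameter regions}\label{sec2}

The letters $c$ and $C$ denote positive constants that depend only on $v$,
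$V^\perp$ and $s$, while $C_\eps$ may also depend on $\eps$. We shall often
use the convexity inequality \cite[Thm.~7.8]{anal}
\beq\label{convex}
\Big|\nabla\Big(\sum\nolimits_ku_k^2\Big)^{1/2}\Big|^2\le\sum\nolimits_k|\nabla u_k|^2\ .
\eeq
Applied to the permutations of a wave function, it shows that imposing
Bose symmetry does not change a ground state energy. We therefore work
with real wave functions and impose no symmetry.

\subsection{The Lieb-Liniger energy}

Let $E^{\rm 1D}_{\rm D}(n,\ell)$ be the ground state energy of
(\ref{ham1}) on an interval of length $\ell$ with Dirichlet boundary
conditions. The next two lemmas are proved in the Appendix.

\begin{lem}\label{Lh}
The function $h$ is convex, and for $\rho\ge0$ and $\theta\ge1$
\beq\label{hprop}
c\rho^2\min\{\rho,g\}\le h(\rho)\le\min\{\tfrac{\pi^2}3\rho^3,\half g\rho^2\}\ ,\qquad
\theta^2h(\rho)\le h(\theta\rho)\le\theta^3h(\rho)\ .
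\eeq
\end{lem}

\begin{lem}\label{Lbox}
For every $\eps>0$ and all $n$, $\ell$ and $g$,
\beq\label{box}
\ell\,h(n/\ell)\le E^{\rm 1D}_{\rm D}(n,\ell)\le(1+\eps)\,\ell\,h(n/\ell)+C_\eps\,n/\ell^2\ .
\eeq
\end{lem}

For $0<d\le\ell$, let $\chi(z)$ equal $\sin(\pi z/2d)$ on $[0,d]$, $1$ on
$[d,\ell]$, $\cos(\pi(z-\ell)/2d)$ on $[\ell,\ell+d]$, and $0$ elsewhere.
Its translates $\chi_\alpha(z)=\chi(z-\alpha\ell)$, $\alpha\in\Z$, satisfy
\beq\label{chi}
\sum_\alpha\chi_\alpha^2=1\ ,\quad
\sum_\alpha(\chi_\alpha')^2\le\Big(\frac\pi{2d}\Big)^2,\quad
\int\chi_\alpha^2=\ell\ ,\quad
\int(\chi_\alpha')^2\le\ell\Big(\frac\pi{2d}\Big)^2.
\eeq

\subsection{The scales of the general functional}\label{scales}

Theorem~\ref{T1} is invariant under a change of the unit of length. In
the rest of this section and in Section~\ref{sec4} we take the healing
length as the unit, so that
\beq
E(N,L,g)=N\ .
\eeq
Then $V_L(z)=V(z/\Lambda)$ with $\Lambda=L^{1+2/s}$, and we set
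$\rho_*=N/\Lambda$. The following lemma says that $\Lambda$ and $\rho_*$
measure the length and the density of the cloud.

\begin{lem}\label{Lscale}
We have
\beq\label{scale1}
\bar\rho\ge c\rho_*\ ,\qquad
c\rho_*\min\{\rho_*,g\}\le1\le C\left(\Lambda^{-2}+\rho_*\min\{\rho_*,g\}\right).
\eeq
Under the hypotheses of Theorem~\ref{T1},
\beq\label{small}
r\to0\qquad\text{and}\qquad(1+\rho_*)\,a/r\to0\ .
\eeq
\end{lem}

\begin{proof}
Since $\int V_L\rho_0\le N$, at least half of the mass of $\rho_0$ lies in
the interval $|z|\le2^{1/s}\Lambda$. On this interval Schwarz' inequality
gives $\bar\rho\ge c\rho_*$. Jensen's inequality and (\ref{hprop}) give
$N\ge\int h(\rho_0)\ge cN\rho_*\min\{\rho_*,g\}$. Next, fix a smooth
normalized $\phi$ supported in $|z|<2^{-1/s}$, where $V\le\half$. The trial
density $\rho_*\phi(z/\Lambda)^2$ yields
$N\le\half N+CN\Lambda^{-2}+CN\rho_*\min\{\rho_*,g\}$. This proves
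(\ref{scale1}).

Omitting $h$ from (\ref{func}) shows that $N\ge cN/L^2$. Hence $L\ge c$
and $\Lambda\ge cL$. By (\ref{scale1}),
\[
r^2\le C\left(r^2/L^2+r^2\bar\rho\min\{\bar\rho,g\}\right)\to0\ .
\]
Also by (\ref{scale1}), either $\rho_*\le C$ or $\rho_*g\le C$. Since
$a/r\le Cgr$, we get $\rho_*a/r\le C(a/r+r)\to0$.
\end{proof}

Our lower bounds will produce densities with too small a mass, and this
is easily repaired. By (\ref{hprop}), $\E[\theta\rho]\le\theta^3\E[\rho]$
for $\theta\ge1$. If $\int\rho=xN$ with $0\le x\le1$, it follows that
$\E[\rho]\ge x^3N\ge N-3(1-x)N$. Thus
\beq\label{deficit}
\E[\rho]+3\Big(N-\int\rho\Big)\ge N\qquad\text{whenever}\quad\int\rho\le N\ .
\eeq

\subsection{Short and long clouds}

It suffices to prove Theorem~\ref{T1} along subsequences on which
$\Lambda$ is bounded or tends to infinity.

\begin{itemize}
\item {\bf Short clouds: $\Lambda$ bounded.} This corresponds to Regions
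1--2 of \cite{LSY}. Here we let constants depend on the bound for
$\Lambda$. Since $\rho_*\ge cN$, (\ref{scale1}) and (\ref{small}) give,
for large $N$,
\beq\label{short}
g\le C/N\ ,\qquad Na/r\to0\ .
\eeq
\item {\bf Long clouds: $\Lambda\to\infty$.} This corresponds to Regions
3--5. Now (\ref{scale1}) gives $\rho_*\min\{\rho_*,g\}\ge c$ for large $N$.
Hence $h(\rho_*)\ge c\rho_*$, and by (\ref{hprop})
\beq\label{long}
\rho_*\ge c\ ,\qquad h(\rho)\ge c\rho^2/\rho_*\quad\text{for }\rho\ge\rho_*\ .
\eeq
Moreover, $V_L$ varies slowly. If $|z-z'|\le D$ and $\eps>0$, then
$|z|\le(1+\eps)\max\{|z'|,D/\eps\}$, and therefore
\beq\label{slow}
V_L\big(z/(1+\eps)\big)\le V_L(z')+V_L(D/\eps)\ .
\eeq
For fixed $D$ and $\eps$ the last term tends to zero. This includes the
case $s=\infty$.
\end{itemize}

\section{Finite $n$ bounds}\label{sec3}

Let $J\subset\R$ be an open interval, bounded or not, and let $W\ge0$ be
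locally bounded on $J$. Consider (\ref{ham}) for $n$ particles, with $W$ in
place of $V_L$ and with Dirichlet conditions at the ends of $J$. We write
$E^{\rm 3D}_W(n)$ for its ground state energy {\it minus} $ne^\perp/r^2$.
Likewise $E^{\rm 1D}_W(n)$ is the ground state energy of
$H^{\rm 1D}_{n,g}+\sum_jW(z_j)$ on $J^n$. Both are zero for $n=0$. Wave
functions are extended by zero outside $J$.

\begin{thm}[Finite $n$ bounds]\label{T3}
There are a number $x_0>0$ and a nondecreasing function $\eta$ on
$(0,x_0]$ with $\lim_{x\to0}\eta(x)=0$, depending only on $v$ and
$V^\perp$, such that the following holds. If $na/r\le x_0$ and
$\eta=\eta(na/r)$, then
\beq\label{upper}
E^{\rm 3D}_W(n)\le(1+\eta)\,E^{\rm 1D}_W(n)\ .
\eeq
Moreover, for every $\mu\ge0$,
\beq\label{lower}
\Big(1+\eta+\frac{\mu r^2}{\gap}\Big)E^{\rm 3D}_W(n)\ge
\min_{0\le k\le n}\Big\{E^{\rm 1D}_W(k)+\mu(n-k)\Big\}\ .
\eeq
\end{thm}

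In (\ref{lower}), $k$ is the number of particles in the transverse ground
state, and each of the others is charged the energy $\mu$.

By scaling we may assume $r=1$ in the proof. Put $dm=b^2d^2\x^\perp$ and
$d\nu=\prod_jdm(\x_j^\perp)\,dz_j$, and let $\|\cdot\|$ be the norm of
$L^2(\nu)$. Writing the wave function as $F\prod_jb(\x_j^\perp)$ and
integrating by parts, we see that $E^{\rm 3D}_W(n)$ is the infimum of
\beq\label{q}
q(F)=\int\Big(|\nabla F|^2+\sum_jW(z_j)F^2+\sum_{i<j}v_a(|\x_i-\x_j|)F^2\Big)d\nu
\eeq
over $\|F\|=1$. Let $P_j$ denote integration over $\x_j^\perp$ with respect
to the probability measure $m$. It is an orthogonal projection in
$L^2(\nu)$, and we put $Q_j=1-P_j$.

Both bounds use the same two parameters,
\beq\label{R}
\delta=(na)^{1/4}\ ,\quad R=(a/n)^{1/4}\ ,\qquad\text{so that}\quad
nR^2=a/R^2=\delta^2\ .
\eeq
We take $\delta$ small. Then $R\le\delta$ and $a/R\le\delta^2$, and in
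particular $R>R_0a$. Let $B$ be the ball of radius $R$ about the origin.
The variational characterization of the scattering length
\cite[App.~C]{LSSY} states that
\beq\label{scatt}
\min\Big\{\int_B\left(|\nabla f|^2+\half v_af^2\right):f\in H^1(B),\
f=1\text{ on }\partial B\Big\}=\frac{4\pi a}{1-a/R}\ ,
\eeq
and that the minimizer is radial with $0\le f\le1$.

\subsection{Upper bound for Theorem~\ref{T3}}

We first record that a delta function may be smeared out. For
$\psi\in H^1(\R^n)$ and a probability density $w$ on $\R$, let
\[
T(\psi)=\int|\nabla\psi|^2\ ,\quad
I(\psi)=g\sum_{i<j}\int\delta(z_i-z_j)\psi^2\ ,\quad
I_w(\psi)=g\sum_{i<j}\int w(z_i-z_j)\psi^2\ .
\]

\begin{lem}\label{Lsmear}
If $w$ is supported in $[-\lambda,\lambda]$, then
\beq
\left|I_w(\psi)^{1/2}-I(\psi)^{1/2}\right|\le\big(gn\lambda\,T(\psi)\big)^{1/2}\ .
\eeq
\end{lem}

\begin{proof}
Let $\psi_{ij}$ be $\psi$ with the argument $z_i$ replaced by $z_j$. For
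$|z_i-z_j|\le\lambda$ we have
$|\psi-\psi_{ij}|^2\le\lambda\int|\partial_i\psi|^2dz_i$. Therefore
\[
g\sum_{i<j}\int w(z_i-z_j)|\psi-\psi_{ij}|^2\le gn\lambda\,T(\psi)\ .
\]
Since $g\sum_{i<j}\int w(z_i-z_j)\psi_{ij}^2=I(\psi)$, the claim follows
from the triangle inequality.
\end{proof}

Let $\psi\in C_c^\infty(J^n)$ be normalized. Let $f$ be the minimizer in
(\ref{scatt}), extended by $1$ outside $B$. Put $f_1=1$ and
$f_i=\min_{j<i}f(\x_i-\x_j)$ for $i\ge2$, and define
\beq
Z_i=(P_if_i^2)^{1/2}\ ,\qquad G_i=f_i/Z_i\ ,\qquad
F=\psi\,G_1\cdots G_n\ .
\eeq
We have $f_i=1$ unless $\x_i^\perp$ lies in one of fewer than $n$ discs of
radius $R$. Hence $Z_i^2\ge1-\pi nR^2\|b\|_\infty^2$, and
\beq\label{Z}
G_i^2\le Z_i^{-2}\le1+C\delta^2\ .
\eeq
Each $G_i$ is bounded and locally in $H^1$, depends only on
$\x_1,\dots,\x_i$, and satisfies $P_iG_i^2=1$. Integrating over
$\x_n^\perp,\dots,\x_1^\perp$ in this order turns $F^2$ into $\psi^2$. So
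$\|F\|=1$, and $F$ has the same energy in the potential $W$ as $\psi$.

The normalization also removes all cross terms from the kinetic energy.
Let $D$ be the derivative in any one of the $3n$ coordinates, and put
$G_0=\psi$. A cross term in $(DF)^2$ has the form
\[
(G_kDG_k)(G_iDG_i)\prod_{l\ne k,i}G_l^2\ ,\qquad 0\le k<i\ .
\]
If $D$ acts on $\x_i^\perp$, it vanishes because $DG_k=0$. Otherwise we
integrate over $\x_n^\perp,\dots,\x_i^\perp$ and obtain the factor
$P_i(G_iDG_i)=\half DP_iG_i^2=0$.

As for the diagonal terms, $DG_i=Z_i^{-1}Df_i$ if $D$ acts on
$\x_i^\perp$, and
\[
DG_i=Z_i^{-1}\big(Df_i-G_i\,P_i(G_iDf_i)\big)
\]
otherwise. The last bracket is the component of $Df_i$ orthogonal to $G_i$
in $L^2(dm(\x_i^\perp))$. In both cases
$P_i(DG_i)^2\le Z_i^{-2}P_i(Df_i)^2$. By the definition of $f_i$ we have,
almost everywhere,
\[
|\nabla f_i|^2+\sum_{j<i}v_a(|\x_i-\x_j|)f_i^2\le\sum_{j<i}\tau(\x_i-\x_j)\ ,
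\qquad\tau=2|\nabla f|^2+v_af^2\ .
\]
Together with (\ref{Z}) this gives
\beq\label{up1}
q(F)\le T(\psi)+\sum_j\int W(z_j)\psi^2
+(1+C\delta^2)\sum_{j<i}\int\psi^2\,G_1^2\cdots G_{i-1}^2\,\tau(\x_i-\x_j)\,d\nu\ .
\eeq

In the last integral we integrate out the factors $G_l^2$ with $l>j$,
bound $G_j^2$ by (\ref{Z}), and then integrate out the remaining ones.
What is left of the transverse integration is
\[
\iint\tau(\x^\perp-\y^\perp,z)\,dm(\x^\perp)\,dm(\y^\perp)
\le\int b^4\int\tau(\x^\perp,z)\,d^2\x^\perp=:\frac{g\,w(z)}{1-a/R}\ ,
\]
where $z=z_i-z_j$. By (\ref{defg}) and (\ref{scatt}), $w$ is a probability
density, and it is supported in $[-R,R]$. The last term in (\ref{up1}) is
thus at most $(1+C\delta^2)I_w(\psi)$. Since $gnR\le C\delta^4$,
Lemma~\ref{Lsmear} gives $I_w\le I+C\delta^2(T+I)$. Taking the infimum
over $\psi$ proves (\ref{upper}) for any $\eta\ge C\delta^2$.

\subsection{Lower bound for Theorem~\ref{T3}}

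The interaction enters only through the following lemma.

\begin{lem}\label{Lball}
For $u\in H^1(B)$, let $\langle u\rangle$ be the mean of $u$ over the
equatorial disc $B\cap\{z=0\}$. Then
\beq
\sqrt{4\pi a}\,|\langle u\rangle|\le
\Big(1+C\sqrt{a/R}\Big)\Big(\int_B|\nabla u|^2+\half v_au^2\Big)^{1/2}\ .
\eeq
\end{lem}

\begin{proof}
Replacing $u$ by its spherical average does not increase the integral. By
(\ref{scatt}) the integral is therefore at least $4\pi a\,u_R^2$, where
$u_R$ is the mean of $u$ over $\partial B$. On the unit ball, the
difference of the two means is a bounded linear functional on $H^1$ that
vanishes on constants. Poincar\'e's inequality and scaling then give
$|\langle u\rangle-u_R|^2\le CR^{-1}\int_B|\nabla u|^2$.
\end{proof}

We also need a consequence of the transverse gap. Suppose that
$\widetilde u(\x)$ has $m$-average zero for every $z$. Then
\beq\label{gap}
\gap\|\widetilde u\|^2\le\|\nabla\widetilde u\|^2\ ,\qquad
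\int\sup_z\widetilde u(\x^\perp,z)^2\,dm
\le\|\widetilde u\|^2+\|\partial_z\widetilde u\|^2\le C\|\nabla\widetilde u\|^2\ ,
\eeq
the norms being those of $L^2(dm\,dz)$.

Let $q(F)<\infty$. The functions $P_jF$ and $Q_jF$ have orthogonal
$\nabla_j$-gradients, so that $q(F)=\T+\K+\sum_j\int W(z_j)F^2d\nu$ with
\beq
\T=\sum_j\|\partial_jP_jF\|^2\ ,\qquad
\K=\sum_j\|\nabla_jQ_jF\|^2+\sum_{i<j}\int v_a(|\x_i-\x_j|)F^2d\nu\ .
\eeq
Here $\partial_j=\partial/\partial z_j$. We write
$[G]_{ij}^2=\int\delta(z_i-z_j)G^2d\nu$. The main point is that $\K$ pays
for the delta interaction:
\beq\label{main}
\I:=g\sum_{i<j}[P_iP_jF]_{ij}^2\le\K+\eta\,(\T+\K)\ .
\eeq
We prove this in two steps, averaging first over $\x_j^\perp$ and then
over $\x_i^\perp$.

\medskip\noindent{\it Step 1: One particle among fixed scatterers.}
Let $\beta_R(\y^\perp)$ be the infimum of $b^2$ over the disc of radius $R$
about $\y^\perp$. For $i\ne j$ define
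\[
\omega_{ij}=\begin{cases}
\beta_R(\x_i^\perp)&\text{if }|\x_i^\perp-\x_k^\perp|\ge2R\text{ for all }k\ne i,j\ ,\\
0&\text{otherwise.}\end{cases}
\]
Fix $j$ and the points $\x_i$ with $i\ne j$. Note that $\omega_{ij}$ does
not depend on $\x_j$. Regard $F$ as a function $u$ of $\x=\x_j$, and write
$u=\bar u(z)+\widetilde u(\x)$ with $\bar u=P_jF$. Put
\[
\kappa=\int\Big(|\nabla\widetilde u|^2+\half\sum_{i\ne j}v_a(|\x-\x_i|)u^2\Big)dm\,dz\ ,
\qquad t=\int(\bar u')^2dz\ .
\]
The following sums and unions run over those $i\ne j$ for which
$\omega_{ij}>0$. For these $i$ the discs $D_i\subset\R^2$ of radius $R$
about $\x_i^\perp$ are disjoint, and so are the balls $B_i=\x_i+B$. On
$D_i$ we have $b^2\ge\omega_{ij}$. Let $\langle\cdot\rangle_i$ be the mean
over $D_i\times\{z_i\}$, so that
\beq\label{split}
\bar u(z_i)=\langle u\rangle_i-\langle\widetilde u\rangle_i\ .
\eeq

For the first term we use Lemma~\ref{Lball} in each ball, and then the
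triangle inequality for $\nabla u=\nabla\widetilde u+\nabla\bar u$:
\[
\Big(4\pi a\sum_i\omega_{ij}\langle u\rangle_i^2\Big)^{1/2}
\le(1+C\delta)\Big(\kappa^{1/2}+\Big(\int_{\bigcup B_i}(\bar u')^2dm\,dz\Big)^{1/2}\Big)\ .
\]
The last integral is at most $m(\bigcup D_i)\,t\le CnR^2t=C\delta^2t$. For
the second term in (\ref{split}), the disjointness of the discs and
(\ref{gap}) give
\[
4\pi a\sum_i\omega_{ij}\langle\widetilde u\rangle_i^2
\le\frac{4a}{R^2}\sum_i\int_{D_i}\sup_z\widetilde u^2\,dm\le C\delta^2\kappa\ .
\]
Combining the two bounds by the triangle inequality and squaring, we find
\[
4\pi a\sum_i\omega_{ij}\,\bar u(z_i)^2\le\kappa+C\delta(t+\kappa)\ .
\]
We now integrate over the fixed points and sum over $j$. This turns
$\kappa$ into $\K$ and $t$ into $\T$. Hence, with a sum over ordered
pairs,
\beq\label{step1}
4\pi a\sum_{i\ne j}\big[\omega_{ij}^{1/2}P_jF\big]_{ij}^2\le\K+C\delta(\T+\K)\ .
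\eeq

\medskip\noindent{\it Step 2: Averaging over the scatterer.}
Write $P_jF=P_iP_jF+Q_iP_jF$. By (\ref{gap}) in the variable $\x_i$,
\[
[Q_iP_jF]_{ij}^2\le C\|\nabla_iQ_iP_jF\|^2\le C\|\nabla_iQ_iF\|^2\ .
\]
Since $\omega_{ij}\le\|b\|_\infty^2$, it follows that
\[
4\pi a\sum_{i\ne j}\big[\omega_{ij}^{1/2}Q_iP_jF\big]_{ij}^2\le Cna\,\K=C\delta^4\K\ .
\]
By the triangle inequality, (\ref{step1}) therefore remains true with
$P_iP_jF$ in place of $P_jF$. This function does not depend on
$\x_i^\perp$, so $\omega_{ij}$ may be replaced by its average
$P_i\omega_{ij}$. The points $\x_i^\perp$ at which $\omega_{ij}$ vanishes
form a set of area at most $4\pi nR^2$. As $R\le\delta$, we get
\[
P_i\omega_{ij}\ge\int\beta_\delta\,b^2-C\delta^2\ .
\]
Since $b$ is continuous, the right side increases to $\int b^4$ as
$\delta\downarrow0$, by monotone convergence. Recalling (\ref{defg}) we
obtain (\ref{main}) for small $\delta$, with
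\[
\eta=C\Big(\delta+\int(b^2-\beta_\delta)\,b^2\Big)\ .
\]

\medskip\noindent{\it Step 3: Counting the excited particles.}
Consider the quadratic form
\[
p(F)=\T+\I+\sum_j\int W(z_j)(P_jF)^2d\nu+\mu\sum_j\|Q_jF\|^2\ .
\]
By (\ref{main}), the first inequality in (\ref{gap}) and $W\ge0$, we have
$p(F)\le(1+\eta+\mu/\gap)\,q(F)$. The projections $P_j$ commute with each
other and with every operation on the $z$ variables. If we put
\[
F_S=\prod_{j\in S}P_j\prod_{j\notin S}Q_j\,F\ ,\qquad S\subset\{1,\dots,n\}\ ,
\]
then $\|F\|^2=\sum_S\|F_S\|^2$ and $p(F)=\sum_Sp(F_S)$. On $F_S$, the
first three terms of $p$ are the 1D energy in the variables $z_j$ with
$j\in S$, all other variables being parameters. Thus
\[
p(F_S)\ge\Big(E^{\rm 1D}_W(|S|)+\mu(n-|S|)\Big)\|F_S\|^2\ .
\]
This proves (\ref{lower}) and completes the proof of Theorem~\ref{T3}.

\section{Proof of Theorem~\ref{T1}}\label{sec4}

We return to the units of Subsection~\ref{scales} and write
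$\hat E=E^{\rm QM}(N,L,r,a)-Ne^\perp/r^2$. We must show that
$\hat E/N\to1$. Note that $\hat E=E^{\rm 3D}_{V_L}(N)$, with $J=\R$, or
with $J=(-L,L)$ if $s=\infty$. When $W=0$ on an interval of length $\ell$,
we write $E^{\rm 3D}_{\rm D}(n,\ell)$ for $E^{\rm 3D}_W(n)$.

Throughout, $0<\eps<1$ and $\theta=1+\eps$. The symbol $o(1)$ refers to
the limit in Theorem~\ref{T1}, taken with $\eps$ and the cell length
$\ell$ held fixed.

\subsection{Upper bound for short clouds}

By (\ref{short}), Theorem~\ref{T3} applies to the whole system. The trial
function $\prod_j(\rho_0(z_j)/N)^{1/2}$ for the 1D problem gives
\[
\hat E\le(1+o(1))\int\left(|\partial\sqrt{\rho_0}|^2+V_L\rho_0+\half g\rho_0^2\right).
\]
By (\ref{defh}) there is a $t_0>0$ such that $t/2\le\theta e(t)$ for
$t\le t_0$. Treating the cases $g/\rho\le t_0$ and $g/\rho>t_0$ separately,
we find $\half g\rho^2\le\theta h(\rho)+g^2\rho/(2t_0)$. Since $g\to0$,
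this shows that $\limsup\hat E/N\le\theta$, and $\eps$ is arbitrary.

\subsection{Upper bound for long clouds}

Let $M\ge1$. By (\ref{long}), $V_L\rho_0+h(\rho_0)\ge cM\rho_0$ wherever
$\rho_0>M\rho_*$ or $V_L>M$. These points therefore carry a mass of at
most $CN/M$. Let $\sigma=0$ at these points and $\sigma=\theta\rho_0$
elsewhere, and fix $M=M(\eps)$ so large that $\int\sigma\ge(1+\eps/2)N$.

Let $A_\alpha=[\alpha\ell,(\alpha+1)\ell]$, and let $n_\alpha$ be the
integer part of $\int_{A_\alpha}\sigma$. The density $\sigma$ vanishes for
$|z|>M^{1/s}\Lambda$, and $\Lambda\le CN$ by (\ref{long}). Rounding down
thus loses at most $C_\eps N/\ell+2$ particles. If $\ell$ is large enough,
depending on $\eps$, then $\sum n_\alpha\ge N$ for large $N$. We decrease
some of the $n_\alpha$ so that $\sum n_\alpha=N$. Since
$n_\alpha\le2M\rho_*\ell$, (\ref{small}) shows that
$\max_\alpha n_\alpha a/r\to0$.

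Place $n_\alpha$ particles in the interval $J_\alpha$ that has the same
center as $\theta^{-1}A_\alpha$ and length $\ell'=\theta^{-2}\ell$. These
intervals are a fixed distance apart and $a\to0$, so eventually particles
in different intervals do not interact. By (\ref{slow}),
$V_L\le\inf_{A_\alpha}V_L+o(1)$ on $J_\alpha$. Hence (\ref{upper}) and
Lemma~\ref{Lbox} give
\[
\hat E\le(1+o(1))\sum_{\alpha:\,n_\alpha>0}\Big(\theta\,\ell'h(n_\alpha/\ell')
+C_\eps\frac{n_\alpha}{\ell^2}+n_\alpha\inf_{A_\alpha}V_L\Big)+o(N)\ .
\]
By (\ref{hprop}) and Jensen's inequality,
\[
\ell'h(n_\alpha/\ell')\le\theta^4\ell\,h(n_\alpha/\ell)
\le\theta^4\int_{A_\alpha}h(\sigma)\le\theta^7\int_{A_\alpha}h(\rho_0)\ .
\]
Also $n_\alpha\inf_{A_\alpha}V_L\le\theta\int_{A_\alpha}V_L\rho_0$. Since
$\E[\rho_0]=N$, we conclude that
$\limsup\hat E/N\le\theta^8+C_\eps/\ell^2$. Now let $\ell\to\infty$ and
then $\eps\to0$.

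\subsection{Lower bound for long clouds}

We use the functions $\chi_\alpha$ of (\ref{chi}) with $d=\eps\ell$. Their
supports have length $\ell'=\theta\ell$. Let $V_\alpha$ be the infimum of
$V_L$ on the support of $\chi_\alpha$, with the convention
$0\cdot\infty=0$. The IMS formula \cite[Thm.~3.2]{CFKS} reads
\[
\sum_{\alpha_1,\dots,\alpha_N}q\Big(F\prod_j\chi_{\alpha_j}(z_j)\Big)
=q(F)+\sum_j\int\sum_\alpha\chi_\alpha'(z_j)^2F^2d\nu\ ,
\]
where $q$ and $\nu$ are as in (\ref{q}), but for general $r$. The squared
norms of the localized functions add up to $\|F\|^2$. In each term we drop
the interaction between particles with different labels, and obtain
\beq\label{ims}
\hat E+\frac{CN}{(\eps\ell)^2}\ge\inf_{\sum n_\alpha=N}\ \sum_\alpha
\Big(E^{\rm 3D}_{\rm D}(n_\alpha,\ell')+n_\alpha V_\alpha\Big)\ .
\eeq

We claim that for every $n$ there is a $k\in\{0,\dots,n\}$ such that
\beq\label{cell}
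(1+o(1))\,E^{\rm 3D}_{\rm D}(n,\ell')\ge\ell'h(k/\ell')+3(n-k)\ ,
\eeq
with $o(1)$ independent of $n$. Let $n_0=\lceil M\rho_*\ell'\rceil$, where
$M\ge2$ is a constant to be chosen. By (\ref{small}), $n_0a/r\to0$ and
$r\to0$. For $n\le n_0$, (\ref{lower}) with $\mu=6$ and Lemma~\ref{Lbox}
therefore give
\beq\label{cell6}
(1+o(1))\,E^{\rm 3D}_{\rm D}(n,\ell')\ge\ell'h(k/\ell')+6(n-k)
\eeq
for some $k\le n$. For $n=n_0$ the right side is at least $3n_0$. This is
clear if $k\le n_0/2$. If $k>n_0/2$, then (\ref{long}) gives
$\ell'h(k/\ell')\ge cMn_0$, which exceeds $3n_0$ for large $M$. For general
$n$, divide the particles into groups of size $n_0$ and one smaller group,
and drop the interaction between groups. Each full group contributes at
least $3$ per particle, and (\ref{cell6}) applies to the last group. This
proves (\ref{cell}).

Given occupation numbers $n_\alpha$ for which the sum in (\ref{ims}) is
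finite, take $k_\alpha\le n_\alpha$ from (\ref{cell}). We turn them into a
trial density for $\E$ by setting
\[
\sigma=\sum_\alpha\frac{k_\alpha}\ell\,\chi_\alpha^2\ ,\qquad
\rho(z)=\theta\sigma(\theta z)\ .
\]
Then $\int\rho=\sum k_\alpha\le N$. By (\ref{convex}) and (\ref{chi}),
$\int|\partial\sqrt\rho|^2\le CN/(\eps\ell)^2$. By (\ref{slow}),
\[
\int V_L\rho=\int V_L(z/\theta)\sigma(z)\,dz\le\sum_\alpha k_\alpha V_\alpha+o(N)\ .
\]
By (\ref{hprop}), the convexity of $h$ and $\sum\chi_\alpha^2=1$,
\[
\int h(\rho)\le\theta^2\int h(\sigma)\le\theta^2\sum_\alpha\ell\,h(k_\alpha/\ell)
\le\theta^4\sum_\alpha\ell'h(k_\alpha/\ell')\ .
\]
Inserting these three bounds in (\ref{deficit}) and using (\ref{cell}), we
get
\[
N\le\theta^4(1+o(1))\sum_\alpha\Big(E^{\rm 3D}_{\rm D}(n_\alpha,\ell')+n_\alpha V_\alpha\Big)
+\frac{CN}{(\eps\ell)^2}+o(N)\ ,
\]
uniformly in the $n_\alpha$. With (\ref{ims}) this gives
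$\liminf\hat E/N\ge\theta^{-4}-C/(\eps\ell)^2$. Again let $\ell\to\infty$
and then $\eps\to0$.

\subsection{Lower bound for short clouds}\label{lowshort}

By (\ref{short}) and (\ref{lower}) with $\mu=3$, there is a $k\le N$ such
that
\beq\label{sh1}
(1+o(1))\hat E\ge E^{\rm 1D}_{V_L}(k)+3(N-k)\ .
\eeq
If $k=0$ there is nothing more to prove. Otherwise let $\psi$ be a
normalized $k$-particle function of finite energy, and let $\rho$ be its
one-particle density, with $\int\rho=k$. Write $T=T(\psi)$ and
$I=I(\psi)$. Schwarz' inequality gives the Hoffmann-Ostenhof bound
$\int|\partial\sqrt\rho|^2\le T$.

Let $\zeta$ be the uniform probability density on
$[-\lambda/2,\lambda/2]$, and let $w=\zeta*\zeta$. Then
\[
\int\Big(\sum_i\zeta(y-z_i)\Big)^2dy=2\sum_{i<j}w(z_i-z_j)+\frac k\lambda\ .
\]
The expectation of $\sum_i\zeta(y-z_i)$ in the state $\psi$ is
$(\zeta*\rho)(y)$. By Jensen's inequality,
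\[
\frac g2\iint\rho(z)w(z-z')\rho(z')\,dz\,dz'=\frac g2\int(\zeta*\rho)^2
\le I_w(\psi)+\frac{gk}{2\lambda}\ .
\]
We remove $w$ from both sides by Lemma~\ref{Lsmear}. On the right it is
applied to $\psi$. On the left it is applied to the two-particle function
$\sqrt{\rho(z)\rho(z')}$, whose kinetic energy is at most $2kT$. The
result is
\[
\Big(\frac g2\int\rho^2\Big)^{1/2}\le I^{1/2}+3(gk\lambda T)^{1/2}+(gk/\lambda)^{1/2}\ .
\]
Now $gk\le C$ by (\ref{short}). Choosing $\lambda=N^{-1/2}$ and using
$h(\rho)\le\half g\rho^2$, we find
$\int h(\rho)\le I+CN^{-1/4}(T+I+N)$. Hence
\[
\E[\rho]\le(1+CN^{-1/4})\Big(T+\int V_L\rho+I\Big)+CN^{3/4}\ .
\]
By (\ref{deficit}) the left side is at least $N-3(N-k)$. We take the
infimum over $\psi$ and compare with (\ref{sh1}), which gives
$\liminf\hat E/N\ge1$. This completes the proof of Theorem~\ref{T1}.

\appendix
\section{Appendix: Proof of auxiliary Lemmas}

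By scaling, $E^{\rm 1D}_{\rm D}(n,\ell)=n^3\ell^{-2}e_n(g\ell/n)$. The
function $e_n$ is nonnegative, nondecreasing and concave, being an infimum
of affine functions with these properties. A Slater determinant does not
feel the delta interaction, so
\beq\label{fermi}
e_n(t)\le\pi^2n^{-3}\sum_{k=1}^nk^2\ .
\eeq

We first check the well-known fact that $e_n\to e$ pointwise, i.e., that
Dirichlet and periodic conditions give the same thermodynamic limit
(cf.~\cite{robinson}). Let $E^{\rm 1D}_{\rm p}(n,\ell)$ be the periodic
ground state energy. Multiply the periodic ground state by
$\prod_j\chi(z_j)$, with $\chi$ as in (\ref{chi}). This preserves the
norm, does not increase the interaction energy, and raises the kinetic
energy by at most $n(\pi/2d)^2$. Together with the monotonicity of $e_n$
this gives
\begin{align*}
E^{\rm 1D}_{\rm p}(n,\ell)\le E^{\rm 1D}_{\rm D}(n,\ell)
&\le(1+d/\ell)^2E^{\rm 1D}_{\rm D}(n,\ell+d)\\
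&\le(1+d/\ell)^2\left(E^{\rm 1D}_{\rm p}(n,\ell)+n(\pi/2d)^2\right).
\end{align*}
It remains to let $d\to\infty$ and $d/\ell\to0$ in the thermodynamic
limit.

Placing two boxes side by side shows that
\beq\label{subadd}
E^{\rm 1D}_{\rm D}(n_1+n_2,\ell_1+\ell_2)\le
E^{\rm 1D}_{\rm D}(n_1,\ell_1)+E^{\rm 1D}_{\rm D}(n_2,\ell_2)\ .
\eeq

\begin{proof}[Proof of Lemma~\ref{Lh}]
As the limit of the $e_n$, the function $e$ is nondecreasing and concave.
With (\ref{defh}) this implies
$c\min\{1,t\}\le e(t)\le\min\{\pi^2/3,t/2\}$, and also
$e(t)/\theta\le e(t/\theta)\le e(t)$ for $\theta\ge1$. These are the
inequalities (\ref{hprop}). In particular $h$ is continuous on
$[0,\infty)$. The thermodynamic limit of (\ref{subadd}) shows that it is
convex.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lbox}]
By (\ref{subadd}),
$E^{\rm 1D}_{\rm D}(kn,k\ell)\le kE^{\rm 1D}_{\rm D}(n,\ell)$. Letting
$k\to\infty$ gives the lower bound. The upper bound is the statement that
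\beq\label{en}
e_n(t)\le(1+\eps)e(t)+C_\eps n^{-2}\qquad\text{for all $n$ and $t$.}
\eeq
Fix a normalized $\phi\in C_c^\infty(0,1)$ with $\int\phi^4\le1+\eps/2$.
The product of $n$ copies of $\phi$ gives
$e_n(t)\le(1+\eps/2)\,t/2+C_\eps n^{-2}$. By (\ref{defh}) this proves
(\ref{en}) for $t\le t_0$, with some $t_0=t_0(\eps)>0$.

Next choose $t_1\ge t_0$ with $(1+\eps)e(t_1)>\pi^2/3$. For large $n$,
(\ref{en}) holds on $[t_1,\infty)$ by (\ref{fermi}). For large $n$ it also
holds on $[t_0,t_1]$, because monotone functions that converge to a
continuous limit on a compact interval converge uniformly. For the
finitely many remaining $n$ we use $e_n\le\pi^2$ and enlarge $C_\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFKS} H.L.~Cycon, R.G.~Froese, W.~Kirsch, B.~Simon, {\it
Schr\"odinger Operators}, Springer (1987).

\bibitem{dyson} F.J.~Dyson, {\it Ground-state energy of a hard-sphere
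gas}, Phys. Rev. {\bf 106}, 20--26 (1957).

\bibitem{gira} M.~Girardeau, {\it Relationship between systems of
impenetrable bosons and fermions in one dimension}, J. Math. Phys. {\bf
1}, 516--523 (1960).

\bibitem{HO} M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, {\it
``Schr\"odinger inequalities'' and asymptotic behavior of the electron
density of atoms and molecules}, Phys. Rev. A {\bf 16}, 1782--1785 (1977).

\bibitem{kinoshita} T.~Kinoshita, T.~Wenger, D.S.~Weiss, {\it Observation
of a one-dimensional Tonks-Girardeau gas}, Science {\bf 305}, 1125--1128
(2004).

\bibitem{lewin} M.~Lewin, {\it Mean-field limit of Bose systems: rigorous
results}, arXiv:1510.04407.

\bibitem{LL} E.H.~Lieb, W.~Liniger, {\it Exact analysis of an interacting
Bose gas. I. The general solution and the ground state}, Phys. Rev. {\bf
130}, 1605--1616 (1963).

\bibitem{anal} E.H.~Lieb, M.~Loss, {\it Analysis}, 2nd ed., Amer. Math.
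Soc. (2001).

\bibitem{LSSY} E.H.~Lieb, R.~Seiringer, J.P.~Solovej, J.~Yngvason, {\it The
Mathematics of the Bose Gas and its Condensation}, Birkh\"auser (2005);
arXiv:cond-mat/0610117.

\bibitem{LSY} E.H.~Lieb, R.~Seiringer, J.~Yngvason, {\it One-dimensional
behavior of dilute, trapped Bose gases}, Commun. Math. Phys. {\bf 244},
347--393 (2004); arXiv:math-ph/0305025.

\bibitem{LY} E.H.~Lieb, J.~Yngvason, {\it Ground state energy of the low
density Bose gas}, Phys. Rev. Lett. {\bf 80}, 2504--2507 (1998).

\bibitem{olshanii} M.~Olshanii, {\it Atomic scattering in the presence of
an external confinement and a gas of impenetrable bosons}, Phys. Rev.
Lett. {\bf 81}, 938--941 (1998).

\bibitem{onsager} L.~Onsager, {\it Electrostatic interaction of
molecules}, J. Phys. Chem. {\bf 43}, 189--196 (1939).

\bibitem{paredes} B.~Paredes et al., {\it Tonks-Girardeau gas of ultracold
atoms in an optical lattice}, Nature {\bf 429}, 277--281 (2004).

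\bibitem{robinson} D.W.~Robinson, {\it The Thermodynamic Pressure in
Quantum Statistical Mechanics}, Lecture Notes in Physics {\bf 9}, Springer
(1971).

\bibitem{SY} R.~Seiringer, J.~Yin, {\it The Lieb-Liniger model as a limit
of dilute bosons in three dimensions}, Commun. Math. Phys. {\bf 284},
459--479 (2008); arXiv:0709.4022.

\end{thebibliography}

\end{document}
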